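\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,shuffle}
\newcommand{\sh}{\shuffle}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathfrak{H}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Uniform relations for multiple zeta values]{Uniform families of relations for multiple zeta values, double shuffle and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M32; Secondary 16T05, 16W25}

\begin{abstract}
The extended double shuffle relations are conjectured to give all relations among multiple zeta values, but it is not even known whether they give duality. We study both questions for families of relations obtained by applying one operator to all admissible words. We determine, without any transcendence hypothesis, all such families given by a derivation with boundary terms. They all follow from the extended double shuffle relations, and together with the shuffle product they are equivalent to the Kashiwara--Vergne relations. For operators of higher order the situation is different. We prove that the dual of the harmonic product by $w$ is a uniform combination of products if and only if $w$ lies in the harmonic ideal generated in depth one. Hence duality cannot be deduced from double shuffle in this uniform way.
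\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

We write $\HH=\Q\langle x,y\rangle$, $\HH^1=\Q+\HH y$ and $\HH^0=\Q+x\HH y$, and denote by $\HH_+$ the ideal of elements without constant term. Put $z_k=x^{k-1}y$ and $z=x+y$. Multiple zeta values (MZVs) define a linear map $Z:\HH^0\to\mathbb{R}$ by $Z(1)=1$ and
\[
Z(z_{k_1}\cdots z_{k_r})=\zeta(k_1,\ldots,k_r)=\sum_{m_1>\cdots>m_r>0}m_1^{-k_1}\cdots m_r^{-k_r}.
\]
This map is multiplicative for the harmonic product $\ast$ and for the shuffle product $\sh$. We extend it to a $\sh$-homomorphism on $\HH$ by $Z(x)=Z(y)=0$. The extended double shuffle relations (EDS) then read
\begin{equation}\label{1-1}
Z(w\ast u-w\sh u)=0\qquad(w\in\HH^1,\ u\in\HH^0).
\end{equation}
Komori, Matsumoto and Tsumura \cite{KMT} derived them from partial fraction decompositions of zeta-functions of root systems, and so placed them inside families of functional relations.

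Ihara, Kaneko and Zagier \cite{IKZ} conjectured that EDS imply all relations among MZVs. For the associator relations, the corresponding motivic statement is the Deligne--Drinfeld conjecture, which was recently proved (\cite{OAI}, see also \cite{Hir,Wil}). For EDS much less is known. Let $\tau$ be the anti-automorphism of $\HH$ exchanging $x$ and $y$. Whether EDS imply the duality $Z\circ\tau=Z$ is an open problem \cite[Open problem 7.2]{Bac}.

Many known relations have the form $Z(R(u))=0$ $(u\in\HH^0)$, where the operator $R$ modifies a bounded number of letters of $u$ in all possible positions. Relation \eqref{1-1} with $w$ fixed is of this kind. So are the relations given by rooted tree maps \cite{Tan}, and the derivation relations \cite{IKZ}
\[
Z(\partial_n(u))=0,\qquad \partial_n(x)=-\partial_n(y)=xz^{n-1}y.
\]
The aim of this paper is to test the above two problems on such uniform families. We do not settle either problem for individual relations. We prove that the conjecture of \cite{IKZ} holds for all families of derivation type, unconditionally and for real MZVs, and that its uniform version fails as soon as two letters may be modified.

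The results are stated in Section \ref{sec-2} and illustrated in Section \ref{sec-3}. Section \ref{sec-4} contains the proofs for operators of derivation type. In Section \ref{sec-5} we treat operators of arbitrary order and duality. Section \ref{sec-6} explains what remains open.

\section{Main results}\label{sec-2}

Let $\mathfrak d$ be the space of derivations $D$ of $\HH$ with $D(x),D(y)\in\HH_+$. An operator on $\HH$ is \emph{of derivation type} if it has the form
\[
u\longmapsto D(u)+pu+uq\qquad(D\in\mathfrak d,\ p,q\in\HH).
\]
Since $uq=qu-[q,u]$, it can be written uniquely as $u\mapsto D(u)+ru$.

We call $N\in\HH_+$ \emph{cyclic} if its coefficients are invariant under cyclic rotation of words. Equivalently,
\[
N=xA+yB=Ax+By
\]
for some $A,B\in\HH$. For cyclic $N$ we define
\begin{equation}\label{2-1}
\begin{gathered}
R_N(u)=D_N(u)+x(B-A)y\,u,\\
D_N(x)=xzBy,\qquad D_N(y)=(yzB-zN)y.
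\end{gathered}
\end{equation}
This operator preserves $\HH^0$. If $N$ is homogeneous of degree $n$, let $\gamma(N)$ be the coefficient of $y^n$ in $N$ minus that of $x^n$.

\begin{theorem}\label{T-2-1}
Let $R$ be an operator of derivation type with $R(\HH^0)\subset\HH^0$. There is a real number $c$ such that
\begin{equation}\label{2-2}
Z(R(u))=c\,Z(u)\qquad(u\in\HH^0)
\end{equation}
if and only if $R=c_0\,\mathrm{id}+c_1\partial_1+R_N$ with $c_0,c_1\in\Q$ and $N$ cyclic. For $R=R_N$ with $N$ homogeneous of degree $n$, we have $c=\gamma(N)\zeta(n+1)$.
\end{theorem}

To compare these relations with EDS, let $\mathcal A$ be a commutative $\Q$-algebra, and let $Z':\HH\to\mathcal A$ be a unital $\sh$-homomorphism with $Z'(x)=Z'(y)=0$. Put
\[
\Phi_\ast=\exp\Big(-\sum_{n\ge2}\frac{(-1)^n}{n}Z'(z_n)y^n\Big)\sum_{v}Z'(v)v,
\]
where $v$ runs over the words in $\HH^1$, and write $\Phi_\ast(v)$ for its coefficients. If $Z'$ satisfies \eqref{1-1}, then $v\mapsto\Phi_\ast(v)$ is a $\ast$-homomorphism (\cite[Theorem 2]{IKZ}, written in the form of \cite{Rac}). The \emph{weak double shuffle relations} of Kawamura and Maesaka \cite{KM} are the special cases
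\begin{equation}\label{2-3}
\Phi_\ast(z_k\ast v)=\Phi_\ast(z_k)\Phi_\ast(v)\qquad(k\ge1,\ v\in\HH^1).
\end{equation}
They proved that these characterize the solutions of the Kashiwara--Vergne problem.

\begin{theorem}\label{T-2-2}
The map $Z'$ satisfies \eqref{2-3} if and only if
\begin{equation}\label{2-4}
Z'(\partial_1(u))=0,\qquad Z'(R_N(u))=\gamma(N)Z'(z_{n+1})Z'(u)
\end{equation}
for all $u\in\HH^0$, all $n\ge1$ and all homogeneous cyclic $N$ of degree $n$.
\end{theorem}

Since $\zeta(n+1)\neq0$, the two theorems give the following.

\begin{corollary}\label{C-2-3}
Let $R$ be a homogeneous operator of derivation type which preserves $\HH^0$. If $Z(R(u))=0$ for all $u\in\HH^0$, then $Z'(R(u))=0$ for all $u\in\HH^0$ and every solution $Z'$ of EDS.
\end{corollary}

We turn to operators of higher order. For $D_1,\ldots,D_h\in\mathfrak d$ and letters $a_i$, put
\[
[D_1|\cdots|D_h](a_1\cdots a_l)=\sum_{i_1<\cdots<i_h}a_1\cdots D_1(a_{i_1})\cdots D_h(a_{i_h})\cdots a_l .
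\]
For $h=0$ this is the identity. A \emph{local operator} is a finite sum of operators $u\mapsto p\,[D_1|\cdots|D_h](u)\,q$ with $p,q\in\HH$ and $h\geq 0$. We extend the harmonic product by $w\ast(vx^n)=(w\ast v)x^n$ for $w,v\in\HH^1$.

We say that an operator $Q$ is a \emph{uniform combination of products} if
\begin{equation}\label{2-5}
Q(u)=\sum_i w_i\ast S_i(u)+\sum_j w_j'\sh S_j'(u)\qquad(u\in\HH^0)
\end{equation}
for finitely many non-empty words $w_i\in\HH^1$, $w_j'\in\HH$ and local operators $S_i,S_j'$, all independent of $u$. In particular, every finite sum of double shuffle expressions $w\ast S(u)-w\sh S(u)$ has this form, and keeps it when multiplied by fixed words.

\begin{theorem}\label{T-2-4}
Let $w\in\HH^1$. The operator $u\mapsto\tau(w\ast\tau(u))$ is a uniform combination of products if and only if
\[
w\in\sum_{k\ge1}z_k\ast\HH^1 .
\]
This condition fails for $w=z_kz_l$ with $k\neq l$.
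\end{theorem}

\begin{remark}
By duality and \eqref{1-1}, every $w\in\HH^0$ gives a family of relations
\begin{equation}\label{2-6}
Z\big(\tau(w\ast\tau(u))-\tau(w)\sh u\big)=0\qquad(u\in\HH^0).
\end{equation}
For $w=z_k$ it follows from EDS by Corollary \ref{C-2-3}. For $w=z_2z_3$, Theorem \ref{T-2-4} shows that it has no uniform deduction from EDS, even modulo products.
\end{remark}

\section{Examples}\label{sec-3}

Before giving the proofs, we show how three classical families sit inside \eqref{2-1}.

\begin{example}
For $N=z^n$ we have $A=B=z^{n-1}$, and so $R_N=\partial_{n+1}$. Conversely, if $R_N$ is a derivation, then $A=B$ commutes with $z$ and is a polynomial in $z$. Thus, by Theorem \ref{T-2-1}, the $\partial_n$ span the space of all $D\in\mathfrak d$ which map $\HH^0$ into $\HH^0\cap\ker Z$.
\end{example}

\begin{example}
For $N=x^n$ we have $D_N(x)=0$, $D_N(y)=-zx^ny$ and $R_N(1)=-x^ny$. Therefore
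\begin{equation}\label{3-1}
R_{x^n}(v)=-z_{n+1}\ast v\qquad(v\in\HH).
\end{equation}
\end{example}

\begin{example}
Let $N$ be the sum of the rotations of a word containing both letters. Then $Z(R_N(1))=0$ says that $Z(xAy)=Z(xBy)$. This is the cyclic sum formula of Hoffman and Ohno \cite{HO}. Other choices of $u$ give further relations. For $N=xy+yx$ and $u=1,\ xy,\ x^2y$ we obtain
\[
\zeta(3)=\zeta(2,1),\qquad \zeta(2,3)=\zeta(2,1,2),\qquad \zeta(2,2,2)+2\zeta(3,3)=\zeta(2,1,3).
\]
\end{example}

The map $N\mapsto R_N$ is injective. Hence, for $n\geq1$, the operators in Corollary \ref{C-2-3} which raise the weight by $n+1$ form a space of dimension $\frac1n\sum_{d\mid n}\varphi(d)2^{n/d}-1$, where $\varphi$ is Euler's function.

\section{Proofs of Theorems \ref{T-2-1} and \ref{T-2-2}}\label{sec-4}

To avoid signs we first use the letters $e_0=x$ and $e_1=-y$. Let $\langle\ ,\ \rangle$ be the pairing for which the words in $e_0,e_1$ are orthonormal. The transpose of $\sh$ is the cocommutative coproduct $g\mapsto\sum g_{(1)}\otimes g_{(2)}$ for which letters are primitive. Its antipode is $\sigma(a_1\cdots a_l)=(-1)^la_l\cdots a_1$.

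For a word $u=a_1\cdots a_l$ in $e_0,e_1$, put
\[
\mu(u)=e_1u+\sum_{i=1}^l a_1\cdots a_ia_i\cdots a_l+ue_0 .
\]
Two operators of derivation type agree if they agree on $1,x,y$. In this way one checks that
\begin{equation}\label{4-1}
\mu(u)=x\sh u-y\ast u=(x-y)\sh u+\partial_1(u)\qquad(u\in\HH).
\end{equation}

The next lemma is a transposed form of the passage from the reduced coaction to the Turaev coaction, for which see \cite{AKKN,ANR}.

\begin{lemma}\label{L-4-1}
For cyclic $N$ we have $\tau R_N\tau=-R_{\tau(N)}$ and
\begin{equation}\label{4-2}
R_N(u)=\sum_{w',w''}\langle N,w'w''\rangle\ w''\sh\mu\big(\sigma(w')\sh u\big)\qquad(u\in\HH),
\end{equation}
where $w',w''$ run over the words in $e_0,e_1$.
\end{lemma}

\begin{proof}
Put $M=xAx-yBy$, so that $M=\sum\langle N,aw\rangle\,awa$, summed over letters $a$ and words $w$. We claim that
\begin{equation}\label{4-3}
\begin{split}
R_N(u)={}&Ne_1u+\sum_{i=1}^l a_1\cdots a_iNa_i\cdots a_l+ue_0N\\
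&-\sum_{i=0}^l a_1\cdots a_iMa_{i+1}\cdots a_l .
\end{split}
\end{equation}
The right-hand side is an operator $I$ of derivation type. Using $xN-M=zBy$, we find
\[
I(1)=x(B-A)y,\qquad I(x)-I(1)x=xzBy,\qquad I(y)-I(1)y=(yzB-zN)y .
\]
This proves \eqref{4-3}. Since $\tau(e_0)=-e_1$ and $\tau(e_1)=-e_0$, the first assertion follows.

Now pair the right-hand side of \eqref{4-2} with a word $g$. With $\mu^t$ the transpose of $\mu$, the result is
\begin{equation}\label{4-4}
\sum\big\langle N,\ \sigma\big(\mu^t(g_{(2)})_{(1)}\big)\,g_{(1)}\big\rangle\ \big\langle u,\ \mu^t(g_{(2)})_{(2)}\big\rangle .
\end{equation}
The map $\mu^t$, applied to $v$, merges two equal adjacent letters of the extended word $e_1ve_0$ in all possible ways, and then removes the two end letters. Hence \eqref{4-4} is a sum over pairs of equal letters of $e_1ge_0$, where all letters between the two go to $g_{(1)}$. A pair $g=g_1ag_2ag_3$ inside $g$ contributes
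\[
\sum\big\langle N,\ \sigma(g_{3(2)})\sigma(a_{(1)})\sigma(g_{1(2)})\,g_{1(1)}g_2g_{3(1)}\big\rangle\ \langle u,\ g_{1(3)}a_{(2)}g_{3(3)}\rangle .
\]
By the antipode identity and the cyclicity of $N$, this equals
\[
\langle N,g_2\rangle\langle u,g_1ag_3\rangle-\langle N,ag_2\rangle\langle u,g_1g_3\rangle .
\]
In the same way, the pairs involving an end letter, $g=g_2e_1g_3$ and $g=g_1e_0g_2$, contribute $\langle N,g_2\rangle\langle u,g_3\rangle$ and $\langle N,g_2\rangle\langle u,g_1\rangle$. The total is the coefficient of $g$ in \eqref{4-3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-2-2}]
Let $\Phi$ and $\Psi$ be the series defined by $\langle\Phi,u\rangle=Z'(u)$ and $\langle\Psi,u\rangle=Z'(\mu(u))$. The series $\Phi$ is group-like. Put
\[
\Psi_0=f\Phi+\Phi g,\qquad f=\sum_{j\ge1}Z'(z_{j+1})e_1^j,\qquad g=\sum_{j\ge1}(-1)^{j+1}Z'(z_{j+1})e_0^j .
\]
We show that each of \eqref{2-3} and \eqref{2-4} is equivalent to $\Psi=\Psi_0$. This is a form of the reduced coaction equation of \cite{ANR,HR}.

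The transpose of $v\mapsto z_k\ast v$ on $\HH^1$ is the derivation sending $z_l$ to $z_{l-k}$, $1$ or $0$ according as $l>k$, $l=k$ or $l<k$. It kills $y$ when $k\ge2$, and acts on power series in $y$ as $d/dy$ when $k=1$. Therefore \eqref{2-3} is equivalent to
\begin{equation}\label{4-5}
Z'(y\ast v)=-\langle f\Phi,v\rangle,\qquad Z'(z_k\ast v)=Z'(z_k)Z'(v)\quad(k\ge2)
\end{equation}
for all $v\in\HH^1$. On the other hand, \eqref{4-1}, \eqref{4-2} and \eqref{3-1} give
\[
\langle\Psi,x^n\sh v\rangle=(-1)^{n+1}Z'(z_{n+1}\ast v)\qquad(n\ge0,\ v\in\HH^1).
\]
The value $\langle\Psi_0,x^n\sh v\rangle$ is $\langle f\Phi,v\rangle$ for $n=0$, and $(-1)^{n+1}Z'(z_{n+1})Z'(v)$ for $n\ge1$. As the elements $x^n\sh v$ span $\HH$, \eqref{4-5} is equivalent to $\Psi=\Psi_0$.

Next, for a series $\Theta$ put
\[
E_N(\Theta;u)=\sum\langle N,\sigma(\Theta_{(1)})\Phi\rangle\,\langle\Theta_{(2)},u\rangle .
\]
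By \eqref{4-2} we have $Z'(R_N(u))=E_N(\Psi;u)$. Since $\sigma(\Phi)=\Phi^{-1}$ and $N$ is cyclic,
\[
E_N(\Psi_0;u)=\sum\langle N,\sigma(f_{(1)})\rangle\langle f_{(2)}\Phi,u\rangle+\sum\langle N,\sigma(g_{(1)})\rangle\langle\Phi g_{(2)},u\rangle .
\]
For $u\in\HH^0$ only the constant terms of $f_{(2)}$ and $g_{(2)}$ contribute, so that
\[
E_N(\Psi_0;u)=\langle N,\sigma(f)+\sigma(g)\rangle Z'(u)=\gamma(N)Z'(z_{n+1})Z'(u).
\]
Moreover $\langle\Psi,u\rangle=Z'(\partial_1(u))$ by \eqref{4-1}, and $\langle\Psi_0,u\rangle=0$. Hence $\Psi=\Psi_0$ implies \eqref{2-4}.

Conversely, assume \eqref{2-4}. The element $N=e_0^i\sh e_1^j$ is cyclic for $i+j\geq1$, and $Z'$ vanishes on all elements of this form. It follows that $E_N(\Theta;u)=(-1)^{i+j}\langle\Theta,N\sh u\rangle$. So $\Psi-\Psi_0$ vanishes on $e_0^i\sh e_1^j\sh u$ for all $i,j\ge0$ and $u\in\HH^0$. These elements span $\HH$.
\end{proof}

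Since $Z$ satisfies EDS, this proves the ``if'' part of Theorem \ref{T-2-1}, with the stated value of $c$. For the converse we let $\HH$ act on $t\Q[[t]]$ by
\[
(xF)(t)=\int_0^tF(s)\frac{ds}{s},\qquad (yF)(t)=\int_0^tF(s)\frac{ds}{1-s}.
\]
Elements of $\HH y$ also act on the constant $1$, and $Z(u)$ is the sum of the coefficients of $u\cdot1$ for $u\in x\HH y$. We write $T(n,m)$ for the coefficient of $t^n$ in $T(t^m)$, where $n,m\geq1$. Thus $x$ is diagonal with entries $1/n$, and $y(n,m)=1/n$ for $n>m$. Put $\ell=y\cdot1=\sum t^n/n$.

Let $R(u)=D(u)+ru$ preserve $\HH^0$. Considering $R(1)$ and $R(xy)$, we see that $r\in\HH^0$, $D(x)\in x\HH$ and $D(y)\in\HH y$. Define a strictly lower triangular matrix $T$ and two sequences $\alpha,\beta$ by
\begin{equation}\label{4-6}
\begin{gathered}
T(n,m)=\frac{nm}{n-m}D(x)(n,m)\quad(n>m),\\
\alpha_m=\sum_n(r+T)(n,m),\qquad \sum_n\frac{\beta_n}{n}t^n=D(y)\cdot1-T\ell .
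\end{gathered}
\end{equation}
A word $w\in x\HH$ of length $d$ containing $y$ satisfies $0\le w(n,m)\le n^{-2}(1+\log n)^{d}$. Hence $\sum_n|T(n,m)|=O(m^2)$ and $\sum_n|r(n,m)|=O(1)$. We also regard $\beta$ as a diagonal matrix.

\begin{lemma}\label{L-4-2}
Assume \eqref{2-2}. Then $D(x)$ contains no pure power of $x$, we have $\alpha_m+\beta_m=c$ for all $m$, and
\[
D(x)=[T+\beta,x],\qquad D(y)=[T+\beta,y]\qquad\text{on }t\Q[[t]].
\]
\end{lemma}

\begin{proof}
We have $D(x)=[T,x]+\Lambda$, where the diagonal matrix $\Lambda=(\lambda_m)$ comes from the pure powers of $x$ in $D(x)$. Then $D(x^a)=[T,x^a]+a\Lambda x^{a-1}$. For large $a$, relation \eqref{2-2} with $u=x^ay$ becomes
\[
\sum_m(\alpha_m+\beta_m-c+am\lambda_m)\,m^{-a-1}=0 .
\]
All sequences here grow at most polynomially. Letting $a\to\infty$, we obtain successively for $m=1,2,\ldots$ that $\lambda_m=0$ and $\alpha_m+\beta_m=c$.

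The matrix $E=D(y)-[T,y]$ is strictly lower triangular, with entries of polynomial growth. For $u=x^ayx^by$ we have
\[
R(u)\cdot1=(r+T)x^ayx^b\ell+x^aEx^b\ell+x^ayx^b(D(y)\cdot1-T\ell).
\]
Hence
\[
\sum_{n>m}\big(\alpha_n+nE(n,m)+\beta_m-c\big)\,n^{-a-1}m^{-b-1}=0
\]
for all large $a$ and all $b\ge0$. Letting $a\to\infty$ and then varying $b$, we see that each coefficient vanishes. So $nE(n,m)=\beta_n-\beta_m$, which means $E=[\beta,y]$.
\end{proof}

Let $D'$ be the derivation with $D'(x)=0$ and $D'(y)=zy$.

\begin{lemma}\label{L-4-3}
Assume \eqref{2-2}. Then $D=\ad_w+D_N+c_1\partial_1+c_2D'$ with $w\in x\HH y$, $N$ cyclic and $c_1,c_2\in\Q$.
\end{lemma}

\begin{proof}
By Lemma \ref{L-4-2} we may write
\[
D(x)=x(P_0x+P_1y),\qquad D(y)=(xQ_0+yQ_1)y+\kappa y,
\]
with $\kappa\in\Q$ and $P_0\in\HH_+$. The operators $x$ and $y$ are inverted by $L_0=t\,d/dt$ and $L_1=(1-t)\,d/dt$. On $t^3\Q[[t]]$ we therefore have
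\[
X:=L_0D(x)L_0=[L_0,T+\beta],\qquad Y:=L_1D(y)L_1=[L_1,T+\beta].
\]
Since $[L_0,L_1]=-L_0-L_1$, the Jacobi identity gives
\begin{equation}\label{4-7}
[L_0,Y]-[L_1,X]+X+Y=0 .
\end{equation}

We rewrite this in terms of integral kernels. For a word $v=a_1\cdots a_d$ in $x,y$ and $0<s\le t<1$, put
\[
\{v\}=\int_{t>t_1>\cdots>t_d>s}\omega_{a_1}(t_1)\cdots\omega_{a_d}(t_d),\qquad \omega_x(t)=\frac{dt}{t},\quad\omega_y(t)=\frac{dt}{1-t},
\]
and extend by linearity. Let $\mathcal K_kF=\int_0^tk(t,s)F'(s)\,ds$. On series converging for $|t|<1$, the word $v$ acts as $\mathcal K_{\{v\}}$. Put $\xi=(1-t)/t$ and $\eta=s/(1-s)$. Then $X=\mathcal K_{k_X}$ and $Y=\mathcal K_{k_Y}+\kappa L_1$, where
\[
k_X=\{P_0\}+\eta\{P_1\},\qquad k_Y=\{Q_1\}+\xi\{Q_0\}.
\]
Integration by parts shows that $[b(t)\,d/dt,\mathcal K_k]$ has the kernel $b(t)\partial_tk+b(s)\partial_sk$. Thus \eqref{4-7}, applied to $t^m$ with $m\ge3$, says that $\mathcal K_k(t^m)=\kappa m t^m$, where
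\[
k=(t\partial_t+s\partial_s+1)k_Y-\big((1-t)\partial_t+(1-s)\partial_s-1\big)k_X .
\]
As $m\to\infty$, the quotient $\mathcal K_k(t^m)/t^m$ tends to $k(t,t)$. So $\kappa=0$. Then all moments of the continuous function $s^2k(t,s)$ on $[0,t]$ vanish, and $k=0$.

For $v\in\HH$ with constant term $v_0$, write $v-v_0=xv^x+yv^y=v_xx+v_yy$. We have
\begin{gather*}
t\partial_t\{v\}=\{v^x\}+\xi^{-1}\{v^y\},\qquad s\partial_s\{v\}=-\{v_x\}-\eta\{v_y\},\\
t\partial_t\xi=-1-\xi,\qquad (1-s)\partial_s\eta=1+\eta .
\end{gather*}
For each fixed $s$, the functions $\{v\}$ attached to distinct words are linearly independent over $\mathbb C(t)$ (see \cite{DDMS}). Hence the coefficient in $k$ of each monomial $\xi^i\eta^j$ vanishes in $\HH$.

The coefficient of $\eta^{-1}$ gives $(P_0)_x=0$, so that $w=xP_0\in x\HH y$. The derivation $\ad_w$ also satisfies \eqref{4-7}. Subtracting it from $D$, we may assume $P_0=0$. The coefficients of $\xi^{-1}$, $\xi\eta$, $\xi$ and $\eta$ now give
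\begin{equation}\label{4-8}
Q_1^y=0,\qquad P_1^x=-(Q_0)_y,\qquad Q_0^x=(Q_0)_x,\qquad P_1^y=(P_1)_y-(Q_1)_y .
\end{equation}
With $U=Q_1-Q_0-P_1$, the coefficient of $1$ gives
\[
U+Q_1^x-(Q_1)_x+Q_0^y+(P_1)_x=0 .
\]
By \eqref{4-8}, this is the equation $U+U^x-U_x-U^y+U_y=0$. Its part of highest degree shows that $U=0$.

From $U^y=U_y=0$ and \eqref{4-8} we get $P_1^x=P_1^y=-Q_0^y=-(Q_0)_y$. Call this element $B$, and put $A=-Q_0^x=-(Q_0)_x$. Then $N=xA+yB$ is cyclic, and there are constants $c_1,\nu$ with
\[
Q_0=-\nu-N,\qquad P_1=c_1+zB,\qquad Q_1=c_1-\nu+zB-N .
\]
This means $D=D_N+c_1\partial_1+(c_1-\nu)D'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-2-1}]
It remains to prove the ``only if'' part. We know that $R_N$ and $\partial_1$ satisfy relations of the form \eqref{2-2}. By Lemma \ref{L-4-3} we may therefore assume $D=\ad_w+c_2D'$. In \eqref{4-6} we then have $T=w$. Writing $w\cdot1=\sum b_jt^j$ and $H_n=\sum_{j\le n}1/j$, we find
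\[
\beta_n=c_2H_n-\sum_{j<n}b_j .
\]
Lemma \ref{L-4-2} gives $c_2zy=[\beta,y]$, that is, $\beta_n-\beta_m=c_2(H_n-H_m)$. Hence all $b_j$ vanish. The multiple polylogarithms $v\cdot1$, for words $v\in\HH y$, are linearly independent, so $w=0$. Now $\alpha_m$ is bounded and $\alpha_m+c_2H_m=c$, so $c_2=0$.

We are left with $R(u)=(c_0+r')u$, where $r'\in x\HH y$. By duality, $\tau R\tau$ also satisfies \eqref{2-2}, and its derivation part is $-\ad_{\tau(r')}$. The argument just given shows that $r'=0$.
\end{proof}

\section{Local operators and duality}\label{sec-5}

The difficulty in Theorem \ref{T-2-4} is that the operators $S_i,S_j'$ in \eqref{2-5} may have arbitrarily high order, with cancellation between them. We control this by a Hopf algebra structure.

A \emph{substitution} is an algebra homomorphism $\phi:\HH\to M_n(\HH)$ such that, for $a=x,y$, the matrix $\phi(a)-aI$ is strictly upper triangular with entries in $\HH_+$. For $i<j$ let $D_{ij}\in\mathfrak d$ be defined by $D_{ij}(a)=\phi(a)_{ij}$. The entries of $\phi$, as operators on $\HH$, are
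\begin{equation}\label{5-1}
\phi_{ij}=\sum_{i=i_0<\cdots<i_h=j}[D_{i_0i_1}|\cdots|D_{i_{h-1}i_h}].
\end{equation}
Every bracket is an entry of a bidiagonal substitution. If $\phi$ and $\psi$ are substitutions, then the composites $\phi_{ij}\circ\psi_{kl}$ are the entries of a substitution, obtained by applying $\phi$ to each entry of $\psi$. Hence the local operators form an algebra $\mathcal D$. The operators $p\,[\cdots]\,q$ with $p$ or $q$ in $\HH_+$ span a two-sided ideal $\mathcal J$. We put $G=\mathcal D/\mathcal J$.

Let $\mathfrak o\subset\mathfrak d$ consist of the derivations $D$ such that every word in $D(x)$ is a power of $x$ or begins with $y$, and no word $x^ny$ with $n\ge1$ occurs in $D(y)$. Every element of $\mathfrak d$ is congruent to an element of $\mathfrak o$ modulo inner derivations. Indeed, we first normalize $D(x)$ modulo $[\HH,x]$, and then use $\ad_{x^n}$ to normalize $D(y)$. The next lemma shows in particular that this element is unique.

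\begin{lemma}\label{L-5-1}
If $D\in\mathfrak o$ and $D(\HH)\subset[\HH,\HH]$, then $D=0$.
\end{lemma}

\begin{proof}
We compute in $\HH/[\HH,\HH]$, which has the cyclic words as a basis. Let $m$ be large. We have $D(x^m)\equiv mD(x)x^{m-1}$, and distinct words of $D(x)$ give distinct cyclic words here. So $D(x)=0$.

Next apply $D$ to $x^{m}yx^{10m}yx^{100m}y$. The long runs of $x$ show that the cyclic word obtained by replacing the first $y$ by a word $w$ determines $w$. It arises from another $y$ only if $w=yx^b$ and the second $y$ is replaced by $x^by$, or if $w=x^by$ and the third $y$ is replaced by $yx^b$. So, if $w$ occurs in $D(y)$, the coefficient of this cyclic word equals that of $w$, multiplied by $3$ if $w=y$. Hence $D(y)=0$.
\end{proof}

The following independence statement is in the spirit of Kharchenko's theorem on differential identities of prime rings \cite{Kha}.

\begin{lemma}\label{L-5-2}
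Let $T(\mathfrak o)=\bigoplus_{h\ge0}\mathfrak o^{\otimes h}$. The map
\[
\HH\otimes T(\mathfrak o)\otimes\HH\to\mathcal D,\qquad p\otimes(D_1\otimes\cdots\otimes D_h)\otimes q\mapsto p\,[D_1|\cdots|D_h]\,q
\]
is bijective. A local operator which vanishes on $\HH^0$ is zero.
\end{lemma}

\begin{proof}
Conjugate a substitution by the elementary matrix with entry $w\in\HH_+$ at $(i,j)$, where $i<j$. This adds $\ad_w$ to $D_{ij}$, and otherwise changes only entries farther from the diagonal. So every substitution is conjugate, by a unitriangular matrix with off-diagonal entries in $\HH_+$, to one with all $D_{ij}\in\mathfrak o$. This proves surjectivity.

For the remaining assertions, fix linearly independent $D_1,\ldots,D_d\in\mathfrak o$, with span $\mathfrak o'$, and a finite-dimensional subspace $V\subset\HH$. We claim that there is a representation $\pi:\HH\to M_n(\Q)$ such that
\begin{enumerate}
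\item[(a)] for each non-zero $D\in\mathfrak o'$, the form $v\mapsto\tr\pi(D(v))$ is non-zero;
\item[(b)] $\pi$ is injective on $V$;
\item[(c)] $\pi$ is surjective, and $\pi(x)$, $\pi(y)$ are invertible.
\end{enumerate}
All three conditions are Zariski open, and (c) can be met for every $n$. So it suffices to satisfy (a) and (b).

On matrices of large size, finitely many distinct words are linearly independent functions, and so are the traces of finitely many distinct cyclic words. By Lemma \ref{L-5-1}, there are thus finitely many surjective representations $\pi_k$, with distinct kernels $I_k$, such that each non-zero element of $V$ survives under some $\pi_k$, and each non-zero $D\in\mathfrak o'$ has $\tr\pi_k\circ D\ne0$ for some $k$. The form $\tr\pi_k\circ D$ factors through $\HH/I_k^2$, and the ideals $I_k^2$ are pairwise comaximal. By the Chinese remainder theorem, $\bigoplus_k\pi_k$ satisfies (a) and (b). This proves the claim.

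Let $\mathcal B$ be the quotient of $\Q\langle\theta_1,\ldots,\theta_d\rangle$ by the terms of degree $>h$. Consider the homomorphism $\rho:\HH\to M_n(\Q)\otimes\mathcal B$ given by
\[
\rho(u)=\sum_{j\le h}\ \sum_{i_1,\ldots,i_j}\pi\big([D_{i_1}|\cdots|D_{i_j}](u)\big)\otimes\theta_{i_1}\cdots\theta_{i_j}.
\]
Modulo terms of degree $\ge2$, the image of $\ker\pi$ is an $M_n(\Q)$-bimodule. So it equals $M_n(\Q)\otimes W$ for a subspace $W$ of the span of the $\theta_i$. If $W$ were proper, then $\pi\circ D$ would vanish on $\ker\pi$ for some non-zero $D\in\mathfrak o'$. It would induce a derivation of $M_n(\Q)$, necessarily inner, contradicting (a). Hence $\rho$ is surjective modulo degree $\geq2$, and therefore surjective.

By (c), $\rho(x)$ and $\rho(y)$ are invertible, so $\rho$ maps $x\HH y$ onto $M_n(\Q)\otimes\mathcal B$. Thus the matrices $\pi([D_{i_1}|\cdots|D_{i_j}](u))$, for $u\in\HH^0$, take arbitrary values independently of each other. Suppose that a combination of these brackets with coefficients in $V\otimes V$ vanishes on $\HH^0$. Then each coefficient $\sum p\otimes q$ satisfies $\sum\pi(p)C\pi(q)=0$ for all $C\in M_n(\Q)$. This gives $\sum\pi(p)\otimes\pi(q)=0$, and the coefficient vanishes by (b).
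\end{proof}

We may now identify $G$ with $T(\mathfrak o)$ and filter it by the tensor degree. The highest homogeneous part of an element is called its \emph{symbol}. Let $\Delta$ be the deconcatenation coproduct.

\begin{lemma}\label{L-5-3}
For every substitution $\phi$ we have $\Delta\phi_{ij}=\sum_k\phi_{ik}\otimes\phi_{kj}$ in $G\otimes G$. The algebra $G$ is a filtered bialgebra, and $\operatorname{gr}G$ is the shuffle Hopf algebra on $\mathfrak o$. Modulo lower terms, the class of $[D_1|\cdots|D_h]$ is $\bar D_1\otimes\cdots\otimes\bar D_h$, where $\bar D\in\mathfrak o$ is the class of $D$ modulo inner derivations.
\end{lemma}

\begin{proof}
The conjugation used in Lemma \ref{L-5-2} does not change the entries of $\phi$ modulo $\mathcal J$. So the first assertion follows from \eqref{5-1}. The same conjugation, applied to a bidiagonal substitution, gives the last assertion. The first assertion for the substitution with entries $\phi_{ij}\circ\psi_{kl}$ shows that $\Delta$ is multiplicative. Finally, in the composite of two brackets, the terms in which they modify different letters of $u$ give all shuffles. The other terms are brackets with fewer entries.
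\end{proof}

\begin{proof}[Proof of Theorem \ref{T-2-4}]
Write $h_w(u)=w\ast u$ and $s_w(u)=w\sh u$. We first check that these operators are local.

For $w=z_{k_1}\cdots z_{k_r}$, let $U$ and $V$ be the matrices, indexed by $0,\ldots,r$, whose only non-zero entries are $x^{k_i}$ and $z_{k_i}$, respectively, at $(i-1,i)$. Put
\begin{equation}\label{5-2}
\phi(x)=xI,\qquad\phi(y)=(I+U)\,y\,(I-V)^{-1}.
\end{equation}
For $i\le j$, the $(i,j)$ entry of $(I-V)^{-1}\phi(u)$ is $z_{k_{i+1}}\cdots z_{k_j}\ast u$. For the shuffle product by $a_1\cdots a_r$, we place $a_i$ at the entry $(i-1,i)$ of $V$ and take $\phi(a)=a(I-V)^{-1}$. In both cases the left factor $(I-V)^{-1}$ may be omitted modulo $\mathcal J$. Also, conjugation by $\tau$ preserves $\mathcal D$, because
\[
\tau[D_1|\cdots|D_h]\tau=[\tau D_h\tau|\cdots|\tau D_1\tau].
\]

\emph{Sufficiency.} The operators $\sum h_{w_i}S_i+\sum s_{w_j'}S_j'$ of \eqref{2-5} form a right ideal of $\mathcal D$. It contains $\mu$ by \eqref{4-1}, and every $R_N$ by \eqref{4-2}. From $\tau\mu\tau=-\mu$, \eqref{3-1} and Lemma \ref{L-4-1} we obtain
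\[
\tau h_y\tau=s_y+\mu,\qquad \tau h_{z_{n+1}}\tau=R_{y^n}\quad(n\geq1).
\]
So this right ideal contains $\tau h_{z_k\ast w}\tau=(\tau h_{z_k}\tau)(\tau h_w\tau)$ for all $k$ and $w$.

\emph{Necessity.} Let $K\subset G$ be the subalgebra generated by all $h_w$ and $s_w$. By Lemma \ref{L-5-3} it is a sub-bialgebra, and its augmentation ideal $K^+$ contains $h_w$ and $s_w$ for non-empty words $w$. If $\tau h_w\tau$ satisfies \eqref{2-5}, then its class lies in $K^+G$ by Lemma \ref{L-5-2}.

A connected graded Hopf algebra over a field is free as a left module over any graded Hopf subalgebra \cite[Theorem 4.4]{MM}. Choose a homogeneous basis of $\operatorname{gr}G$ over $\operatorname{gr}K$, and lift it to elements $g_i\in G$. Then $G=\bigoplus Kg_i$, compatibly with the filtrations, and $K^+G=\bigoplus K^+g_i$. Consequently
\begin{equation}\label{5-3}
\text{the symbol of an element of $K^+G$ lies in }(\operatorname{gr}K)^+\sh T(\mathfrak o).
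\end{equation}

We next study $\operatorname{gr}K$. Grade $\mathfrak o$ and $G$ by the change in the number of letters $x$, which we call the $x$-degree. For the substitutions above, all entries of $\phi(x)$ lie in the ideal generated by $x$. This property is kept under composition and conjugation. Hence $K\subset T(\mathfrak o_{\ge0})$, and taking the component of $x$-degree $0$ is an algebra homomorphism $k\mapsto k^0$ from $K$ to $G$, with values in $T(\mathfrak o_0)$.

If a word $w$ contains $x$, then $h_w^0=s_w^0=0$. It follows that $h_{y^n}^0=(h_y^0)^n/n!$, and we also have $s_{y^n}=s_y^n/n!$. So the image of $k\mapsto k^0$ is generated by the two primitive elements $h_y^0$ and $s_y$. It is therefore a cocommutative subcoalgebra of $T(\mathfrak o_0)$, and consists of sums of symmetric tensors. Thus the projection $\mathfrak o\to\mathfrak o_0$ sends $\operatorname{gr}K$ to symmetric tensors.

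Now let $w\neq0$ be such that $\tau h_w\tau$ satisfies \eqref{2-5}. Let $r$ be the highest depth (number of letters $z_k$) occurring in $w$, and let $\bar w$ be the part of $w$ of depth $r$. By the counit, $r\geq1$. By \eqref{5-2}, the part of tensor degree $r$ of $\tau h_w\tau$ is obtained from $\bar w$ by reversing the words and replacing $z_k$ by the class of the derivation
\[
x\mapsto xy^{k-1}z,\qquad y\mapsto0 .
\]
The component of $x$-degree $0$ of this derivation is $\epsilon_k:x\mapsto xy^k,\ y\mapsto0$. The $\epsilon_k$ are not inner and have distinct weights, so the classes $\bar\epsilon_k\in\mathfrak o_0$ are linearly independent.

Compose $\mathfrak o\to\mathfrak o_0$ with a projection onto the span of the $\bar\epsilon_k$, and identify $\bar\epsilon_k$ with $z_k$. We obtain a homomorphism from $\operatorname{gr}G$ to the shuffle algebra on the letters $z_1,z_2,\ldots$. It sends $(\operatorname{gr}K)^+$ to symmetric tensors of positive degree, and these lie in the shuffle ideal generated by the letters. This ideal is stable under reversal. By \eqref{5-3}, it contains $\bar w$.

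Modulo lower depth, the harmonic product is the shuffle product in the letters $z_k$. Hence we can lower the depth of $w$ by subtracting an element of $\sum_kz_k\ast\HH^1$. By the sufficiency part, the difference again satisfies the hypothesis. Induction on the depth gives $w\in\sum_kz_k\ast\HH^1$.

Finally, in depth two the shuffle ideal generated by the letters consists of the symmetric tensors. It does not contain $z_kz_l$ for $k\neq l$. This proves the last assertion.
\end{proof}

\section{Concluding remarks}\label{sec-6}

Theorems \ref{T-2-1} and \ref{T-2-2}, combined with \cite{KM}, describe the Kashiwara--Vergne relations in terms of real MZVs alone. They are generated by the shuffle product and by all families \eqref{2-2} of derivation type. The conjecture of Alekseev and Torossian \cite{AT}, together with the Deligne--Drinfeld theorem, predicts that these already generate all motivic relations.

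If this prediction is correct, then each single relation in \eqref{2-6} follows from EDS. Theorem \ref{T-2-4} shows that, for $w=z_2z_3$, these deductions cannot be given by one formula of the shape \eqref{2-5}. Our argument does not exclude deductions in which both factors of a product grow with $u$, or in which non-local operators occur. Any proof of duality from EDS has to go beyond \eqref{2-5} in some such way, and that problem remains open.

\end{document}
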